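# Fraïssé structures with simply characterized big Ramsey degrees: a classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** The big Ramsey degrees of the rationals and of the Rado graph are counted by diagonal trees whose only critical nodes are splitting nodes and coding nodes. We determine all Fraïssé structures with disjoint amalgamation, in finite languages of arity at most two, whose degrees have such a description. The tree may be any finitely branching tree with finitely many labels. After adding unary relations, the age of such a structure consists of an unrestricted class and finitely many colored linear orders on disjoint sets. One coloring of triples witnesses failure in every other case. In particular, the simple characterization fails for the generic ordered graph and for the generic convexly ordered equivalence relation.

## 1. Introduction

Structural Ramsey theory on infinite sets begins with the following theorem.

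**Theorem 1.1** (Ramsey). *Every finite coloring of the $d$-element subsets of $\omega$ is constant on the $d$-element subsets of some infinite set.*

The conclusion usually fails if the infinite set must carry a copy of a given structure. Sierpiński [15] saw this for the rationals, by comparing their order with an enumeration. For a finite substructure $\mathbf A$ of an infinite structure $\mathbf K$, the *big Ramsey degree* $T(\mathbf A,\mathbf K)$ is the least number of colors to which every finite coloring of the copies of $\mathbf A$ can be reduced on a subcopy of $\mathbf K$. These degrees were named by Kechris, Pestov and Todorcevic [10], and Zucker [18] connected them with topological dynamics.

Devlin [4] computed the degrees of the rationals. Sauer [14] and Laflamme, Sauer and Vuksanovic [12] did so for the Rado graph and other unrestricted binary structures. Laflamme, Nguyen Van Thé and Sauer [11] treated the rationals partitioned into finitely many dense sets. In each case the vertices are represented by nodes of a tree, and the unavoidable colors of a tuple record how its nodes branch and in which order the branching and terminal levels occur.

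Coulson, Dobrinen and Patel [2, 3] call this the *simple characterization*. They introduced the amalgamation properties SDAP$^+$ and LSDAP$^+$ to explain when it holds. The descriptions known for the Henson graphs and other binary free amalgamation classes [1, 5, 19] involve further levels, at which a tuple of $1$-types loses the ability to realize some configuration.

We determine exactly when the simple characterization holds. Call a class *standard* if its vertices fall into finitely many sorts and the following holds: some sorts together form an unrestricted class, the others are grouped into disjoint colored linear orders, and all remaining relations are determined by the sorts. Precise definitions are in Definitions 2.1 and 3.2.

**Theorem 1.2.** *Let $\mathcal K$ be a Fraïssé class with disjoint amalgamation in a finite relational language of arity at most two, and let $\mathbf K$ be its limit. The following are equivalent.*

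1. *$\mathbf K$ has simply characterized big Ramsey degrees.*
2. *Some subcopy of $\mathbf K$ has a tree presentation in which similar triples receive the same color under the coloring $\chi$ of Definition 3.3.*
3. *$\mathcal K$ is obtained from a standard class by forgetting the sort predicates.*

The tree in (2) is arbitrary and may be chosen after the subcopy. So for the classes outside (3), no choice of coding removes the additional levels.

Say that $\mathcal K$ is *vertex Ramsey* if for all $\mathbf A\in\mathcal K$ and $\ell\ge1$ there is $\mathbf B\in\mathcal K$ such that each $\ell$-coloring of the vertices of $\mathbf B$ is constant on a copy of $\mathbf A$. This holds whenever $\mathbf K$ is indivisible and has only one type of vertex.

**Corollary 1.3.** *Suppose in addition that $\mathcal K$ is vertex Ramsey. Then $\mathbf K$ has simply characterized big Ramsey degrees if and only if $\mathcal K$ is unrestricted or $\mathbf K$ is interdefinable with $(\mathbb Q,<)$.*

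Thus, among vertex Ramsey classes, the examples of [4] and [12] are the only ones. This conflicts with part of what is stated in the July 2022 versions of [2, 3]. There the simple characterization is asserted also for ordered unrestricted classes and for the convexly ordered equivalence relation $\mathbb Q_{\mathbb Q}$. Section 7 discusses both cases. The conflict concerns the exact description of the degrees and has no bearing on indivisibility. Hubička and Zucker [9] had already cautioned that exact degrees do not pass directly to free superpositions.

The main idea of the proof is to place two nearly identical vertices on either side of a level at which something changes for a pair of $1$-types. If no branching of the pair occurs near that level, the tree cannot tell these two vertices apart, while $\chi$ can. This gives strong restrictions on the $1$-types (Section 4), from which we recover the class (Section 5).

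Several ingredients come from earlier work. Density arguments on $1$-types are familiar from indivisibility proofs such as [6]. The use of changes of age as a source of persistent colors comes from [1, 5, 19]. Lemma 5.3 is an elementary case of Simon's analysis of intertwined orders [16]. Section 6 uses the classical application of Milliken's theorem [4, 12, 14], with a minimization step as in [9].

## 2. Amalgamation classes and 1-types

### 2.1. Conventions

Throughout, $\mathcal K$ and $\mathbf K$ are as in Theorem 1.2. The universe of $\mathbf K$ is $\omega$, and $K_n=\{0,\dots,n-1\}$. A *subcopy* is a substructure isomorphic to $\mathbf K$. For distinct vertices $a,b$, let $R(a,b)$ be the quantifier-free type of the ordered pair, called its *$2$-type*. If $r=R(a,b)$, then $r^{-1}=R(b,a)$.

A *type* over a finite set $F$ is the quantifier-free $1$-type $\operatorname{tp}(a/F)$ of a vertex $a\notin F$. An *extension* of it is a type over a finite $F'\supseteq F$ which contains it. We use the following facts freely.

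* Every isomorphism between finite substructures of $\mathbf K$ extends to an automorphism. Every countable structure whose age is contained in $\mathcal K$ embeds into $\mathbf K$.
* By disjoint amalgamation, a finite tuple outside $F$ can be moved off any given finite set by an automorphism fixing $F$ pointwise. In particular, each type has infinitely many realizations.
* Since the arity is at most two, vertices with the same type over $F$ and over $F'$ have the same type over $F\cup F'$.

### 2.2. Standard classes

**Definition 2.1.** Add to the language finitely many unary predicates $P_i$, called *sorts*, and assign a one-vertex structure to each sort. Partition the indices into a set $U$, possibly empty, and some *blocks*. For all $i,j$ fix a nonempty set $L_{ij}$ of $2$-types from sort $i$ to sort $j$, with $L_{ji}=L_{ij}^{-1}$, subject to the following.

* If $i,j$ lie in the same block, then $L_{ij}$ has two members $<_{ij}$ and $>_{ij}$, and the inverse of $<_{ij}$ is $>_{ji}$.
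* If $i,j$ lie neither in the same block nor both in $U$, then $|L_{ij}|=1$.

The *standard class* with these data consists of the finite structures in which the sorts partition the vertices, every vertex and every pair has an allowed type, and $<$ is a linear order on the vertices of each block. It is *unrestricted* if there are no blocks.

Graphs, tournaments, $n$-partite graphs with named parts, and colored linear orders are standard. The age of the dense local order is obtained from a standard class by forgetting two sorts [11].

### 2.3. Terminal types and loose pairs

For types $p,q$ over the same set, possibly equal, put
$$I(p,q)=\{R(a,b): a\ne b,\ a \text{ realizes } p,\ b\text{ realizes } q\}.$$
This set is nonempty. An *extension* of $(p,q)$ is a pair of extensions over a common set. Passing to an extension can only shrink $I$.

**Definition 2.2.** A type $p$ is *terminal* if every structure with at most four vertices which occurs among the realizations of $p$ also occurs among the realizations of each extension of $p$.

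A pair $(p,q)$ is *loose*, with *witness* $(r,r')$, if $r,r'\in I(p,q)$ and some extension $(p',q')$ satisfies $r\notin I(p',q')$ and $r'\in I(p',q')$.

A *chain* is a sequence $p_0,\dots,p_k$ of terminal types over one set, with $k\in\{1,2\}$, in which consecutive pairs are loose.

There are finitely many structures with at most four vertices, so every type has a terminal extension. Extensions of terminal types are terminal. Looseness is symmetric, and a pair is not loose exactly when all its extensions have the same set $I$. All these notions depend only on $\mathcal K$, so they may be computed in any subcopy.

**Lemma 2.3.** *Let $(p,q)$ be loose with witness $(r,r')$. Every extension $(p^*,q^*)$ with $r,r'\in I(p^*,q^*)$ is loose with the same witness.*

*Proof.* Let $(p,q)$ be over $F$ and $(p^*,q^*)$ over $F^*$. Let $(p',q')$, over $F'$, be as in Definition 2.2. Choose realizations $a,b$ of $p^*,q^*$ with $R(a,b)=r'$. Over $F$, this pair has the same type as some pair realizing $p',q'$. Hence there is an automorphism $g$ fixing $F$ such that $a,b$ realize $g(p'),g(q')$. The types of $a,b$ over $F^*\cup g(F')$ allow $r'$ and do not allow $r$. ∎

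**Lemma 2.4.** *Given a chain and an extension of one of its members to a set $F'$, the other members have extensions to $F'$ which complete it to a chain.*

*Proof.* It suffices to pass from a member $p$ to an adjacent member $q$. Let both be over $F$, let $(r,r')$ be a witness, and let $p'$ be the given extension of $p$. Choose $b$ realizing $q$, and $a,a'$ realizing $p$, with $R(a,b)=r$ and $R(a',b)=r'$.

Since $p$ is terminal, an automorphism fixing $F$ moves $a,a'$ to realizations of $p'$. We may choose it so that the image of $b$ is outside $F'$. Let $q'$ be the type of this image over $F'$. Then $r,r'\in I(p',q')$, and Lemma 2.3 applies. ∎

## 3. Trees and similarity

For $s,s'\in\omega^{<\omega}$, let $s\wedge s'$ be their longest common initial segment. Let $\prec$ be the lexicographic order, in which a node precedes its proper extensions.

**Definition 3.1.** A *tree presentation* of a subcopy $J$ consists of a finitely branching tree $\mathbb T\subseteq\omega^{<\omega}$, an injection $t:J\to\mathbb T$, and a function $\lambda$ on $\mathbb T$ with finite range. Put
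$$\Delta(a,b)=|t(a)\wedge t(b)|,$$
so that $\Delta(a,a)=|t(a)|$. Two $d$-tuples are *similar* if the coordinatewise map between them is an isomorphism which preserves

* the order $\prec$ on the nodes $t(a_i)$,
* the labels $\lambda(t(a_i)\wedge t(a_j))$, and
* the truth value of each inequality $\Delta(a_i,a_j)\le\Delta(a_k,a_l)$.

Tuples may have repeated entries. For each $d$ there are finitely many similarity classes. For each $n$, only finitely many vertices satisfy $|t(a)|\le n$.

**Definition 3.2.** A finite partition of the $d$-tuples of $\mathbf K$ is *canonical* if each class is represented in every subcopy, and every finite coloring of $d$-tuples is constant on each class within some subcopy. We say that $\mathbf K$ has *simply characterized big Ramsey degrees* if for each $d$ there is a tree presentation of $\mathbf K$ whose similarity classes of $d$-tuples form a canonical partition.

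This includes the descriptions by similarity types of diagonal antichains in [2, 3]. The passing types at coding nodes used there are determined by the isomorphism type of the tuple.

**Definition 3.3.** For vertices $v<a,b$, let $p=\operatorname{tp}(a/K_v)$ and $q=\operatorname{tp}(b/K_v)$. The color $\chi(v,a,b)$ records

* whether $p$ is terminal,
* whether $p=q$, and
* the set $I(p,q)$.

All other triples receive one further color.

This is a finite coloring, so (1) implies (2) in Theorem 1.2.

## 4. Restrictions on the 1-types

In this section and the next we assume (2). Fix a subcopy $J$ and a tree presentation of $J$ in which similar triples have the same $\chi$-color. In this section, types have parameters in $J$ and are realized in $J$, except for those explicitly taken over a set $K_n$.

### 4.1. Dense sets and markers

A set $X\subseteq J$ is *dense* in a type $p$ if every extension of $p$ is realized in $X$. Every extension then has infinitely many realizations in $X$, because finitely many could be added to the parameters. So removing finitely many vertices from $X$ preserves density.

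A *condition* is a pair $(p,X)$ with $X$ dense in $p$. A condition $(p',X')$ *refines* it if $p'$ extends $p$ and $X'\subseteq X$. Note that $(p',X)$ is a condition for every extension $p'$ of $p$.

**Lemma 4.1.** *For every finite coloring of $J$, each condition has a refinement $(p',X')$ with $X'$ monochromatic.*

*Proof.* Consider the color classes of $X$ in turn. If one is not dense in the current type, pass to an extension with no realization in that class. This cannot happen for every class, since $X$ is dense. ∎

A condition $(p,X)$ *decides level $n$* if all the nodes $t(a)$ with $a\in X$ extend a single node of length $n$. Any node arising in this way is called *generic*. By Lemma 4.1, every condition has a refinement which decides a given level. Hence the generic nodes form a nonempty tree with no maximal nodes.

If conditions are attached to the members of a chain, we can apply Lemma 4.1 to each of them in turn and still have a chain, by Lemma 2.4. We can also enlarge the parameter set.

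We now fix a level $n_0$ and at most three conditions $(m,Y)$, called *markers*.

**Case A.** Some level $n_0$ has at least three generic nodes. Choose three markers which decide level $n_0$ with different nodes, each with $\lambda(t(v))$ constant on its set $Y$.

**Case B.** Otherwise, the generic nodes form one or two infinite branches. If there are two, choose $n_0$ above their meet; if there is one, let $n_0=0$. Choose one marker $(m,Y)$ deciding level $n_0$, and let $\beta$ be the generic branch through its node. Refine the marker so that the following are constant for $v\in Y$: the labels $\lambda(t(v))$ and $\lambda(t(v)\wedge\beta)$, and whether $t(v)$ lies to the left of $\beta$, on $\beta$, or to its right.

**Lemma 4.2.** *Let $(p,X)$ and $(q,Z)$ decide level $n_0$. There is a marker $(m,Y)$ with the following property. Suppose that $v,v'\in Y$, $a\in X$, $b\in Z$, and $M>|t(v)|,|t(v')|$ satisfy:*

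1. *$R(v,a)=R(v',a)$ and $R(v,b)=R(v',b)$;*
2. *$t(a)$ and $t(b)$ extend generic nodes of length $M$;*
3. *either $\Delta(a,b)\ge M$ or $\Delta(a,b)<\min(|t(v)|,|t(v')|)$.*

*Then $\chi(v,a,b)=\chi(v',a,b)$.*

*Proof.* We show that the triples are similar. They are isomorphic by (1).

In Case A, choose a marker whose node at level $n_0$ differs from those of $X$ and $Z$. Then $t(v)$ and $t(v')$ have the same meets with $t(a)$ and with $t(b)$, all of length less than $n_0$. They also have the same lexicographic relations to these two nodes. Both of their lengths lie in $[n_0,M)$, and by (3) both are strictly on the same side of $\Delta(a,b)$. Their labels agree.

In Case B, each of $t(a),t(b)$ follows a generic branch up to level $M$. If this branch is $\beta$, its meet with $t(v)$ is $t(v)\wedge\beta$. Otherwise that meet is the meet of the two branches. Thus the only lengths which depend on $v$ are $|t(v)\wedge\beta|$ and $|t(v)|$. They lie in $[n_0,M)$, and all the other relevant lengths lie outside this interval. The choice of $Y$ makes their comparison, the labels, and the lexicographic relations the same for $v$ and $v'$. ∎

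The next lemma supplies hypothesis (1).

**Lemma 4.3.** *Let $(m,Y)$ be a marker and let $v\in Y$ realize $m$. Let $F\subseteq J$ be finite, containing $v$ and the parameters of $m$. Let $A\subseteq J\setminus F$ be finite. For arbitrarily large $v'\in Y$ there is an automorphism $g$ of $J$, fixing $F$, such that $v'\notin g(A)$ and $R(v,g(a))=R(v',g(a))$ for all $a\in A$.*

*Proof.* Choose $v''\ne v$ with the same type as $v$ over $(F\setminus\{v\})\cup A$. The type of $v''$ over $F$ extends $m$, so it is realized by arbitrarily large $v'\in Y$. Take $g$ fixing $F$ with $g(v'')=v'$. Then
$$R(v',g(a))=R(v'',a)=R(v,a)=R(v,g(a)).\qquad∎$$

### 4.2. A finite cover by terminal types

**Theorem 4.4.** *For some $N$, the realizations of the terminal types over $K_N$ together contain a subcopy of $\mathbf K$.*

*Proof.* For each marker $(m,Y)$, choose a realization of $m$ in $Y$. Let $N$ exceed these vertices, and put
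$$W=\{a\in J: a\ge N\text{ and }\operatorname{tp}(a/K_N)\text{ is terminal}\}.$$
It suffices to show that every type is realized in $W$, for then $\mathbf K$ embeds into $W$ one vertex at a time.

Suppose that $p$ has no realization in $W$. Refining $(p,J)$, we may assume that we have a condition $(p,X)$ deciding level $n_0$, that $p$ is terminal, and that its parameter set $F$ contains the chosen vertices and the parameters of all markers. Apply Lemma 4.2 with both conditions equal to $(p,X)$. Let $v$ be the vertex chosen for the resulting marker.

By Lemma 4.3, there are $v'>\max F$ in the marker set and an extension of $p$ to $F\cup\{v'\}$ which has the same relation to $v$ and $v'$. Refine it to decide a level $M>|t(v)|,|t(v')|$. Choose a realization $a>\max(v',N)$ in the refined dense set. Lemma 4.2 gives $\chi(v,a,a)=\chi(v',a,a)$.

The type $\operatorname{tp}(a/K_{v'})$ extends $p$, so it is terminal. Hence $\operatorname{tp}(a/K_v)$ is terminal, and so is its extension $\operatorname{tp}(a/K_N)$. Thus $a\in W$, a contradiction. ∎

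### 4.3. Loose pairs cannot branch

**Lemma 4.5.** *Let $(p,q)$ be a loose pair of terminal types. If conditions $(p,X)$ and $(q,Z)$ decide a level $n\ge n_0$, then they have the same node at that level.*

*Proof.* Suppose that the nodes differ, so that $\Delta(a,b)<n$ for all $a\in X$ and $b\in Z$. Let $(m,Y)$ be given by Lemma 4.2. Choose $v\in Y$ realizing $m$ with $|t(v)|>n$.

By Lemmas 2.4 and 4.1, we may refine both conditions, keeping the pair loose, so that the following hold. The parameters include $v$ and the parameters of $m$. All vertices in $X\cup Z$ exceed $v$. The vertices of $X$ have a single type $P$ over $K_v$, and those of $Z$ have a single type $Q$ over $K_v$.

Let $(r,r')$ be a witness for $(p,q)$. Take any realization $a\in X$ of $p$. Then $q$ has an extension specifying $R(a,x)=r$, and this extension is realized in $Z$. Therefore $r\in I(P,Q)$.

Now extend $(p,q)$ to a pair, over a set $F$, which does not allow $r$. Apply Lemma 4.3 to realizations of this pair. We obtain $v'\in Y$ with $v'>\max F$ and $|t(v')|>n$, and extensions of both types which have the same relation to $v$ and $v'$. Refine each to decide a level $M>|t(v)|,|t(v')|$. Choose realizations $a,b>v'$ in the refined dense sets.

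By Lemma 4.2, $\chi(v,a,b)=\chi(v',a,b)$. But the types of $a,b$ over $K_v$ allow $r$, while their types over $K_{v'}\supseteq F$ do not. This is a contradiction. ∎

**Theorem 4.6.** *There is no chain whose ends are distinct extensions of the same terminal type.*

*Proof.* The statement depends only on $\mathcal K$, so we work in $J$. Suppose that $p$ is terminal over $F$, and that $p_0,\dots,p_k$ is a chain over $F'\supseteq F$ whose ends are distinct extensions of $p$.

Refine $(p,J)$ to a condition $(p^+,X)$ deciding level $n_0$. Let $(m,Y)$ be the marker given by Lemma 4.2 for two copies of this condition, and choose $v\in Y$ realizing $m$. Refine further so that the parameter set $F^+$ of $p^+$ contains $v$ and the parameters of $m$, and so that all vertices of $X$ exceed $v$ and have the same type over $K_v$.

We first move the chain so that its ends extend $p^+$. Choose a set $A$ of vertices exhibiting its witnesses.

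* If $k=1$, take one realization of $p_0$ and two realizations of $p_1$, related to it by the two members of the witness.
* If $k=2$, take one realization of $p_1$, and two realizations of each end, related to it by the members of the corresponding witness.

At most four vertices were chosen for the ends, and they all realize $p$. Since $p$ is terminal, an automorphism $g$ fixing $F$ moves them to realizations of $p^+$. We may also arrange that $g(A)$ avoids $F^+$.

Put $F^*=F^+\cup g(F')$. Two vertices chosen for the same end have images with the same type over $F^+$ and over $g(F')$, hence over $F^*$. By Lemma 2.3, the types of the vertices of $g(A)$ over $F^*$ form a chain. Its ends are distinct extensions of $p^+$.

Apply Lemma 4.3 to $F^*$ and $g(A)$. This gives $v'\in Y$ with $v'>\max F^*$, and extensions of the members of the chain which have the same relation to $v$ and $v'$. The witnesses are still exhibited, so these extensions form a chain.

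Attach the dense set $X$ to both ends, and $J$ to the middle member if there is one. Refine all the conditions, keeping a chain, so that they decide a level $M>|t(v)|,|t(v')|$. By Lemma 4.5 they have the same node at level $M$. Choose realizations $a,b>v'$ of the ends in their refined dense sets. Then $\Delta(a,b)\ge M$, so Lemma 4.2 gives $\chi(v,a,b)=\chi(v',a,b)$.

However, $a$ and $b$ lie in $X$, so they have the same type over $K_v$. They have different types over $K_{v'}\supseteq F^*$. This is a contradiction. ∎

## 5. Free and ordered sorts

We return to working in $\mathbf K$. Fix $N$ as in Theorem 4.4. Let the sorts $P_i$ be the realization sets of the terminal types over $K_N$. Let $\mathbf S$ be the substructure on their union, expanded by predicates for the sorts.

A finite partial isomorphism of $\mathbf S$, together with the identity on $K_N$, is a partial isomorphism of $\mathbf K$. Hence $\mathbf S$ is homogeneous, and its age has disjoint amalgamation. By Theorem 4.4, forgetting the sorts in $\operatorname{Age}(\mathbf S)$ gives exactly $\mathcal K$. It remains to show that $\operatorname{Age}(\mathbf S)$ is standard.

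We identify types of $\mathbf S$ over $F$ with the corresponding types of $\mathbf K$ over $K_N\cup F$. All of them are terminal. From now on $2$-types include the sorts, and $L_{ij}$ is the set of $2$-types from $P_i$ to $P_j$.

If $p$ has sort $i$, then $I(p,p)=L_{ii}$ by terminality. The case $k=1$ of Theorem 4.6 gives:

$$\text{If } p\ne q \text{ have the same sort, then every extension of } (p,q) \text{ has the same set } I.\tag{$*$}$$

For distinct $u,u'\in L_{hi}$, define the *splitting set*
$$I(u,u')=\{R(a,b):\exists w\ (R(w,a)=u\text{ and }R(w,b)=u')\}\subseteq L_{ii}.$$
By $(*)$, whenever $p\ne q$ have sort $i$, the set $I(p,q)$ equals the splitting set given by any parameter on which they differ.

It follows that two splitting sets in $L_{ii}$ are equal or disjoint. Indeed, a pair whose $2$-type lies in both has a parameter $w$ for each, and we can take its types over these two parameters.

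Call sort $i$ *free* if $I(p,q)=L_{ii}$ for all types $p,q$ of that sort. Call it *ordered* if $L_{ii}=\{<,>\}$ defines a linear order on $P_i$ and all splitting sets in $L_{ii}$ are singletons.

**Lemma 5.1.** *Every sort is free or ordered.*

*Proof.* If $|L_{ii}|=1$, the sort is free. Otherwise, we claim that
$$u',\,u^{-1}\in I(u,u')\quad\text{for all distinct }u,u'\in L_{ii}.$$
Choose $w,b$ with $R(w,b)=u'$. By terminality and homogeneity, there is $a$ with the same type as $w$ over $\{b\}$ and with $R(w,a)=u$. Then $R(a,b)=u'$. Exchanging the roles of $a$ and $b$ gives $u^{-1}$.

Suppose that $|L_{ii}|\ge3$. For fixed $u$, the sets $I(u,u')$ with $u'\ne u$ all contain $u^{-1}$. They therefore coincide, and they contain $L_{ii}\setminus\{u\}$. The sets obtained from two different values of $u$ intersect, so they are equal to $L_{ii}$. Every splitting set then equals $L_{ii}$, and the sort is free.

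Suppose that $L_{ii}=\{u,u'\}$. If $I(u,u')=L_{ii}$, the sort is again free. Otherwise $u'=u^{-1}$ and $I(u,u')=\{u'\}$. This says that the tournament defined by $u'$ is transitive. Every splitting set is equal to $\{u'\}$ or disjoint from it, so the sort is ordered. ∎

By homogeneity, an ordered sort is dense and has no endpoints.

**Lemma 5.2.** *If $i$ is ordered, $j\ne i$, and $|L_{ji}|>1$, then $j$ is ordered and $|L_{ji}|=2$.*

*Proof.* Each $b\in P_j$ partitions $P_i$ according to the value of $R(b,\cdot)$. Since the splitting sets are singletons, the pieces are convex and occur in an order which does not depend on $b$. Order $L_{ji}$ accordingly.

For $a<a'$ in $P_i$ and $u\le u'$ in $L_{ji}$, some $b$ has the values $(u,u')$ at $(a,a')$. For $u<u'$ this follows from homogeneity, and for $u=u'$ from terminality.

Suppose that $j$ is free. Choose $u<u'$ and $a,b,b'$ with $R(b,a)=u$ and $R(b',a)=u'$. Since $R(b,b')$ belongs to every splitting set in $L_{jj}$, there is $a'$ with $R(b,a')=u'$ and $R(b',a')=u$. Then $b$ shows that $a<a'$, while $b'$ shows that $a'<a$. Hence $j$ is ordered.

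By symmetry, $L_{ji}$ has a second linear order $<^*$, where $u<^*u'$ means that $R(b,a)=u$ and $R(b',a)=u'$ imply $b<b'$. Suppose that $u_1<u_2<u_3$, and fix $a<a'$. Comparing vertices with values $(u_2,u_2)$ and $(u_1,u_3)$ at $(a,a')$ shows that $u_2$ is not $<^*$-between $u_1$ and $u_3$. Comparing vertices with values $(u_1,u_2)$ and $(u_2,u_3)$ shows that it is. So $|L_{ji}|=2$. ∎

Call distinct ordered sorts $i,j$ *linked* if $|L_{ij}|=2$.

**Lemma 5.3.** *Being equal or linked is an equivalence relation on the ordered sorts. The union of the sorts in each class has a linear order in which every sort is dense. For each pair of sorts in the class, the two $2$-types correspond to the two directions of this order.*

*Proof.* Let $\overline{P_i}$ be the Dedekind completion of $P_i$, without endpoints. If $i,j$ are linked, each $b\in P_j$ defines a cut $c_{ji}(b)\in\overline{P_i}$. This cut is not a vertex, since the stabilizer of $b$ fixes no other vertex.

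Any two points of $P_i$ are separated by such a cut, so the image of $c_{ji}$ is dense. All increasing pairs in $P_j$ have the same type, so $c_{ji}$ is strictly monotone. It therefore extends to a monotone bijection $\overline{P_j}\to\overline{P_i}$ which commutes with $\operatorname{Aut}(\mathbf S)$.

Compose these bijections along any path of links from a sort $j$ to a sort $i$, and call the result $h$. For $b\in P_j$, the point $h(b)$ is fixed by the stabilizer of $b$. So no orbit of that stabilizer in $P_i$ has points on both sides of $h(b)$. If $i=j$, this forces $h(b)=b$. If $i\ne j$, it forces $|L_{ji}|=2$ and $h(b)=c_{ji}(b)$.

Thus the relation is transitive, and the bijections within a class are compatible. They identify the sorts of the class with disjoint dense subsets of one linear order, as required. ∎

**Lemma 5.4.** *If $i,j$ are free, then $I(p,q)=L_{ij}$ for all types $p,q$ of sorts $i,j$.*

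*Proof.* We may assume that $i\ne j$. First we show that for any finite $A\subseteq P_i$ and any $f:A\to L_{ij}$, there is $w\in P_j$ with $R(a,w)=f(a)$ for all $a\in A$. This is clear for $|A|\le1$. Otherwise choose distinct $a,a'\in A$. By induction, the prescribed structure on $A\cup\{w\}$ belongs to $\operatorname{Age}(\mathbf S)$ after deleting either $a$ or $a'$. Since sort $i$ is free, the types of $a$ and $a'$ over the remaining vertices allow $R(a,a')$. So the whole structure is in the age, and homogeneity gives $w$.

Suppose that the lemma fails. Then the pair of types over $K_N$ defining $P_i$ and $P_j$ is loose, with some witness $(r,r')$. Choose $b\in P_j$ and distinct $a_1,\dots,a_4\in P_i$ with
$$R(a_1,b)=R(a_3,b)=r,\qquad R(a_2,b)=R(a_4,b)=r'.$$
By the first paragraph there is $w\in P_j$ with
$$R(a_1,w)=R(a_2,w)=r,\qquad R(a_3,w)=R(a_4,w)=r'.$$
Over $K_N\cup\{w\}$, the vertices $a_1,a_2$ have a common type $p_0$, and $a_3,a_4$ have a different common type $p_2$. Let $p_1$ be the type of $b$. By Lemma 2.3, $p_0,p_1,p_2$ is a chain. Both ends extend the terminal type defining $P_i$, contrary to Theorem 4.6. ∎

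*Proof that (2) implies (3) in Theorem 1.2.* Let $U$ consist of the free sorts, and let the blocks be the classes from Lemma 5.3. By Lemmas 5.1–5.3, these data define a standard class which contains $\operatorname{Age}(\mathbf S)$.

Conversely, take a member of this standard class. Its part in each block embeds into $\mathbf S$, by density. Its part in $U$ embeds by induction on its size: delete either of two vertices, and use Lemma 5.4 to restore the relation between them. The sorts determine all relations between different parts, so these embeddings combine. Hence $\operatorname{Age}(\mathbf S)$ is the standard class. ∎

## 6. Canonical partitions for standard classes

Let $\Sigma=\{0,\dots,\sigma-1\}$. A *strong embedding* is a map $\varphi:\Sigma^{<\omega}\to\Sigma^{<\omega}$ such that $|\varphi(x)|$ depends only on $|x|$, and $\varphi(x^\frown e)$ extends $\varphi(x)^\frown e$ for all $x$ and all $e\in\Sigma$. The *embedding type* of a tuple $\bar x$ records the comparisons between the lengths $|x_i\wedge x_j|$, and the letters $x_k(|x_i\wedge x_j|)$ wherever these are defined. We use the following standard form of Milliken's theorem.

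**Theorem 6.1** (Milliken [13]; see [17, Chapter 6]). *For every finite coloring of $(\Sigma^{<\omega})^d$, there is a strong embedding $\varphi$ such that the color of $\varphi(\bar x)$ depends only on the embedding type of $\bar x$.*

*Proof that (3) implies (1) in Theorem 1.2.* Let $\mathcal K$ be obtained from the standard class $\mathcal S$. By König's lemma, we can assign sorts $i(a)$ to the vertices of $\mathbf K$ so that all finite substructures belong to $\mathcal S$. Take $\sigma\ge2$ large enough that for all $i,j\in U$ there is a surjection $\delta_{ij}:\Sigma\to L_{ij}$. Fix a preimage of each $2$-type, called its *code*.

**A structure on the tree.** Define $\mathbf M$ on the pairs $(x,i)$, where $x\in\Sigma^{<\omega}$ and $i$ is the sort of the pair. For $i,j\in U$ and $|x|<|y|$, let
$$R((x,i),(y,j))=\delta_{ij}(y(|x|)).$$
For distinct pairs with $i,j\in U$ and $|x|=|y|$, choose any allowed $2$-type. Order each block by $\prec$, breaking ties by the sort index. The other relations are determined. All finite substructures of $\mathbf M$ lie in $\mathcal S$. So $\mathbf M$, with the sorts forgotten, embeds into every subcopy of $\mathbf K$.

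**A tree presentation.** We define the sequences $t(n)$ one level at a time. We maintain a finite partition of the unfinished vertices, in which two vertices share a part exactly when their sequences so far agree. A *split* divides one part into two and uses one level. The vertices in the second piece receive the letter $1$, and all other unfinished vertices receive $0$.

First use splits to separate $U$ and the blocks from one another. At stage $n$, the unfinished vertices are those $m\ge n$, and we proceed as follows.

* If $n$ belongs to a block, split its part into the vertices below $n$ in the block order, the singleton $\{n\}$, and the vertices above $n$. Omit empty pieces, and always give $0$ to the lower piece.
* If $i(n)\in U$, use splits to isolate $n$ and to make $R(n,\cdot)$ constant on every other part in $U$.

The sequence $t(n)$ is now finished. At position $|t(n)|$, give each $m>n$ the code of $R(n,m)$ if both sorts are in $U$, and give it $0$ otherwise. This letter is constant on each part.

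Let $\mathbb T$ consist of the initial segments of the nodes $t(n)$. Label $t(n)$ by $i(n)$, and give all other nodes one fixed label.

The map $a\mapsto(t(a),i(a))$ is an embedding into $\mathbf M$. So is $a\mapsto(\varphi(t(a)),i(a))$ for every strong embedding $\varphi$, since $\varphi$ preserves $\prec$ and satisfies $\varphi(y)(|\varphi(x)|)=y(|x|)$.

Similar tuples have images under $t$ with the same embedding type. Indeed, the letters at position $|t(a)|$ are determined by the $2$-types and sorts. If $t(a)\prec t(b)$, then the letter of $t(c)$ at position $\Delta(a,b)$ is $1$ when $\Delta(c,b)>\Delta(a,b)$, and is otherwise $0$ or undefined.

**Counting colors.** Fix $d$. Choose a subcopy $J$ in which the number $s$ of similarity classes of $d$-tuples is least possible. Every subcopy of $J$ then meets all $s$ classes.

Let $c$ be a finite coloring of $J^d$, and fix an embedding $\iota$ of $\mathbf M$, without its sorts, into $J$. Color a tuple of nodes $\bar x$ by the function
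$$(i_k)_{k<d}\longmapsto c\big((\iota(x_k,i_k))_{k<d}\big),$$
and take $\varphi$ from Theorem 6.1. The image of $J$ under $a\mapsto\iota(\varphi(t(a)),i(a))$ is a subcopy of $J$ on which $c$ takes at most $s$ values.

Apply this conclusion to the coloring which records both $c$ and the similarity class. All $s$ classes occur in the resulting subcopy, so $c$ is constant on each of them there. Thus similarity is a canonical partition of $J^d$. Transporting the presentation along an isomorphism $\mathbf K\cong J$ completes the proof. ∎

## 7. Examples

*Proof of Corollary 1.3.* Unrestricted classes and linear orders are standard. Conversely, suppose that a vertex Ramsey class $\mathcal K$ is obtained from a standard class. Coloring vertices by their sorts shows that each member of $\mathcal K$ occurs within a single sort. By joint embedding, one sort works for all members. The class on a single sort is either unrestricted or a class of linear orders. ∎

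Consequently, no tree presentation gives a simple characterization for the Henson graphs, the generic partial order, the generic permutation, or the equivalence relation with infinitely many infinite classes. The next two examples concern the statements in [2, 3].

**Example 7.1** (The generic ordered graph). Finite ordered graphs are closed under lexicographic products, so they form a vertex Ramsey class. There are four $2$-types, and cyclic triples are forbidden. By Corollary 1.3, the big Ramsey degrees are not simply characterized, although they are finite [8]. The same argument applies to the ordered expansion of any one-sorted unrestricted class with at least two $2$-types.

Theorem 4.6 shows the reason. The types "$x>w$ and $x$ is adjacent to $w$" and "$x>w$ and $x$ is not adjacent to $w$" are distinct, yet their realizations still occur in both orders. A later parameter can fix the order. The level at which this happens need not be a splitting or coding level of the tuple.

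**Example 7.2** (The structure $\mathbb Q_{\mathbb Q}$). This is the generic linear order with a convex equivalence relation. Let $\mathbf A$ consist of two inequivalent vertices. There are two enumerations of $\mathbf A$ and at most two diagonal trees for each. So the formula displayed in the introductions of [2, 3] gives $T(\mathbf A,\mathbb Q_{\mathbb Q})\le4$.

In fact the degree is at least six. Let $e(a)$ be the least natural number in the equivalence class of $a$. For inequivalent $a,b$, with $a$ to the left of $b$, color the pair by the order of the natural numbers $e(a),a,e(b),b$.

In any subcopy, every class is infinite, and on either side of it there are classes with arbitrarily large $e$. By choosing the two classes and the two vertices in the desired sequence, we realize all six strict orders in which $e(a)<a$ and $e(b)<b$.

## 8. Conclusion

For binary classes with disjoint amalgamation, Theorem 1.2 shows that descriptions by splitting and coding nodes apply only to combinations of the classical examples. Outside that list, the coloring $\chi$ distinguishes similar triples in every subcopy and for every tree.

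The theorem does not decide which of the remaining structures have finite big Ramsey degrees. In particular, we do not settle whether every finitely bounded binary Fraïssé structure does. In arity three, Hu [7] has shown that finiteness can fail even for finitely constrained free amalgamation classes. Our proof uses both the arity bound and disjoint amalgamation, and the classification without either assumption is left open.
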